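\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{{\mathcal O}}\newcommand{\cI}{{\mathcal I}}
\newcommand{\cE}{{\mathcal E}}\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}\newcommand{\cD}{{\mathcal D}}
\newcommand{\cA}{{\mathcal A}}\newcommand{\cB}{{\mathcal B}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fp}{{\mathfrak p}}\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\Ext}{\operatorname{Ext}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\depth}{\operatorname{depth}}\newcommand{\sExt}{{\mathcal E}xt}
\newcommand{\hd}[1]{\bigskip\noindent{\bf #1}\ }
\newcommand{\pf}{\bigskip\noindent{\em Proof.}\ }
\title{On the Ambient Scheme in the Lazarsfeld--Rao Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
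Let $X$ be an equidimensional projective scheme satisfying Serre's condition $S_2$. We prove Rao's theorem and the existence of strictly descending biliaisons for all homogeneous ideals of height at least two in the section ring of $X$, with no further hypothesis.

For codimension two subschemes without embedded components, we show that Rao's theorem always holds. Every non-minimal subscheme admits a strictly descending biliaison if $X$ satisfies $S_3$ and $H^1_*(\cO_X)=0$, even when $X$ is reducible or nonreduced.

Conversely, these two conditions are necessary if $\dim X\ge3$ or if $X$ is integral. In dimension at least three, the full Lazarsfeld--Rao property, in which minimal subschemes are also joined by biliaisons of height zero, holds if and only if the section ring is a domain satisfying $S_3$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Rao \cite{R} classified even liaison classes in codimension two by stable equivalence classes of sheaves. The Lazarsfeld--Rao property describes the structure of a single class in terms of its members of least degree. It originates in \cite{LR}, and was established for projective space in \cite{MDP}, \cite{BBM}, \cite{No}, and for integral arithmetically Gorenstein schemes in \cite{BM}, \cite{Na}. These versions allow a deformation, which Strano \cite{S} eliminated for space curves.

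The most general form that we know is due to Hartshorne \cite[2.4]{H}. He assumes that the ambient scheme $X$ is integral, satisfies $S_3$, and has $H^1_*(\cO_X)=0$. For codimension two subschemes without embedded components, he proves that biliaison classes correspond to pseudo-isomorphism classes of sheaves, and that the following two statements hold.
\begin{itemize}
\item[(D)] A subscheme which is not of minimal degree in its class admits a strictly descending elementary biliaison.
\item[(L)] Two subschemes of minimal degree in the same class are joined by elementary biliaisons of height zero.
\end{itemize}
He observes in \cite[2.13]{H} that integrality is not needed for the correspondence, but uses it for (D) and (L). Zhang \cite{Z} has since extended the structure theorem, with deformations, to sheaves of any rank on an integral Cohen--Macaulay variety.

In this paper we determine what is really required of $X$. We first remove all three hypotheses by working with homogeneous ideals in $R=H^0_*(\cO_X)$, which may be unsaturated or mixed $(2.2)$. For subschemes we show that Rao's theorem needs none of the three, and that (D) does not need integrality $(2.6)$.

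We then prove that nothing more can be removed $(3.1)$. If $\dim X\ge3$, then
\[
\text{(D)}\iff R\text{ satisfies }S_3,\qquad
\text{(D) and (L)}\iff R\text{ is a domain satisfying }S_3 .
\]
The first equivalence also holds for integral surfaces. In particular (D) fails on every nonsingular variety of dimension $\ge2$ with $H^1(\cO_X)\neq0$, for every embedding. In characteristic zero and dimension $\ge3$, it cannot be rescued by allowing preliminary biliaisons of height zero $(3.8)$. We do not settle the converse statements for non-integral surfaces.

The positive results use the exchange method of \cite[2.1]{BBM} and \cite[2.8]{H}, carried out on one component of $X$ at a time. The counterexamples to (D) come from moving a basic double link of \cite{LR} by a section of a hypersurface that does not lift to $X$.

\section{Pseudo-isomorphism and independent sequences}

\hd{Hypotheses 1.1.} Throughout, $X$ is a projective scheme over an algebraically closed field $k$, equidimensional of dimension $N\ge2$ and satisfying $S_2$, and $\cO(1)$ is very ample. We write $H^i_*(\cF)=\oplus_nH^i(\cF(n))$ and $R=H^0_*(\cO_X)$.

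The ring $R$ is a finitely generated $k$-algebra, equidimensional of dimension $N+1$ and satisfying $S_2$, with $R_n=0$ for $n\ll0$. It is a domain if and only if $X$ is integral. It satisfies $S_3$ if and only if $X$ satisfies $S_3$ and $H^1_*(\cO_X)=0$.

A {\em form} is a homogeneous element of $R$. A regular form (a non-zerodivisor) is either a unit of degree $0$ or has positive degree. In the second case its zero scheme is a {\em hypersurface}. Modules are graded and finitely generated. In Sections 1 and 2, an {\em ideal} is a homogeneous ideal of height $\ge2$, with $R$ itself allowed. By $S_2$, any map from an ideal to $R(n)$ is multiplication by a form, so $I\cong J(n)$ implies $I=J$ and $n=0$.

We also use the following fact, seen by normalizing.
\begin{itemize}
\item[$(*)$] Let $\Omega$ be an open subset of a reduced irreducible component of $X$, with complement of codimension $\ge2$. Then $H^0(\Omega,\cO(n))$ is $0$ for $n<0$, and is $k$ for $n=0$.
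\end{itemize}

\hd{Definition 1.2} (cf.\ \cite[1.3]{H}). {\em Pseudo-isomorphism} (psi) of modules is the equivalence relation generated by surjections with free kernel. For coherent sheaves it is generated by surjections whose kernel is a direct sum of sheaves $\cO(n)$. Adapting a term of \cite{CH}, we call a sheaf {\em layered} if it has a finite filtration with quotients $\cO(n_i)$.

\hd{Lemma 1.3.} {\em Two psi-equivalent modules are quotients of one module by free submodules. Two psi-equivalent sheaves are quotients of one sheaf by layered subsheaves.}

\pf Surjections with such kernels are closed under composition and base change. So in a chain of them we may replace each pair $E_1\to E'\leftarrow E_2$ by the projections from the fibered product, as in \cite[1.5]{H}.

\hd{Definition 1.4.} Let $E$ be a module with an exact sequence
\[
0\to\oplus_{i=1}^rR(-a_i)\to E\to I(a)\to0,
\]
where $I$ is an ideal. Outside $V(I)$, the sheaf $\tilde E$ is locally free of rank $r+1$ with determinant $\cO(e)$, where $e=a-\sum a_i$. By $S_2$, the exterior product of $r+1$ homogeneous elements of $E$ is therefore a form.

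A sequence of homogeneous elements of $E$ is {\em independent} if its values in $\tilde E\otimes k(x)$ are linearly independent at each $x\in X$ of codimension $\le1$. For an independent sequence $u=(u_1,\dots,u_r)$ of length $r$, we put $I(u)=u_1\wedge\dots\wedge u_r\wedge E\subseteq R$.

\hd{Lemma 1.5.} a) {\em If $u$ is independent of length $r$ with degrees $b_i$, then $I(u)$ is an ideal and there is an exact sequence
\[
0\to\oplus R(-b_i)\stackrel{u}{\to}E\to I(u)(e+\textstyle\sum b_i)\to0 .
\]
Every presentation of a twisted ideal as the quotient of $E$ by a free submodule is of this form.}

b) {\em Among sequences of given length and degrees, independence is an open condition.}

\pf a) At homogeneous primes of height $\le1$, the sequence is split exact and $I(u)$ is the unit ideal. Hence the first map is injective. At a prime of height $\ge2$ we have $\depth E\ge1$ and $\depth R\ge2$, so such a prime is not associated to $E/(u)$. Thus $E/(u)$ has only minimal associated primes, and it injects into $R(e+\sum b_i)$. Conversely, if $E/(u)\cong J(b)$ with $(u)$ free on the $u_i$, then $u$ is independent of length $r$, and $J=I(u)$ by $(1.1)$.

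b) The pairs $(u,x)$ such that $x\in V(I)$ or $u(x)$ is dependent form a closed set, proper over the affine space of sequences. Independence says that the fiber over $u$ has dimension $\le N-2$.

\hd{Lemma 1.6} (cf.\ \cite[2.6]{H}). {\em Let $t=(t_1,\dots,t_{q-1})$ be independent, with $q\le r$. Then $(t,v)$ is independent for general $v\in E_n$ in each of the following cases.}
\begin{itemize}
\item[(i)] {\em $E_n$ generates $\tilde E(n)$.}
\item[(ii)] {\em There is an independent sequence $s_1,\dots,s_q$ with $\deg s_q=n$ and $\deg s_i=\deg t_i\le n$ for $i<q$.}
\end{itemize}

\pf It suffices to treat each reduced component $X_1$ of $X$ separately. Choose $\Omega\subseteq X_1-V(I)$ as in $(*)$, on which the given sequences are pointwise independent. Let $\rho(x)$ be the dimension of the span of the values of $E_n$ in $(\tilde E/(t))\otimes k(x)$. In case (i), $\rho\ge2$ on $\Omega$. In case (ii), the values of $E_n$ span a space containing all $s_i(x)$ and $t_i(x)$, so $\rho\ge1$ on $\Omega$.

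Suppose $\rho\ge2$ on a dense open set. Then the pairs $(v,x)\in E_n\times\Omega$ with $v(x)$ in the span of $t(x)$ form a set of codimension $\ge2$. So a general $v$ works.

Otherwise we are in case (ii) and $\rho=1$ on $\Omega$. Then the $t_i$ and all $v\in E_n$ take their values in the subbundle spanned by the $s_i$. Since the degrees agree,
\[
t_1\wedge\dots\wedge t_{q-1}\wedge v=\lambda(v)\,s_1\wedge\dots\wedge s_q
\]
with $\lambda(v)$ a regular function on $\Omega$. It is constant by $(*)$. The linear function $\lambda$ is nonzero because $\rho=1$, and any $v$ with $\lambda(v)\ne0$ works.

\section{The Lazarsfeld--Rao property}

\hd{Definition 2.1.} The {\em degree} of an ideal $I$ is $(N-2)!$ times the coefficient of $n^{N-2}$ in the Hilbert polynomial of $R/I$. We say $I'$ is obtained from $I$ by an {\em elementary biliaison of height $h$} if $I'/(f)\cong(I/(f))(-h)$ for some regular form $f\in I\cap I'$ of positive degree. Then
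\[
\deg I'=\deg I+h\cdot\deg f\cdot\deg X .
\]
The biliaison is {\em strictly descending} if $h<0$. Elementary biliaisons generate the equivalence relation of {\em biliaison}.

\hd{Theorem 2.2.} {\em Assume only $(1.1)$.}
\begin{itemize}
\item[a)] {\em Two ideals $I,J$ are equivalent for biliaison if and only if $I$ and $J(n)$ are psi-equivalent for some $n$.}
\item[b)] {\em An ideal which is not of minimal degree in its class admits a strictly descending elementary biliaison.}
\item[c)] {\em Two ideals of minimal degree in the same class have the same Hilbert function. They belong to a flat family of ideals of that class, parametrized by an open subset of an affine space. If $X$ is integral, they are joined by elementary biliaisons of height zero.}
\end{itemize}

We need two propositions about a module $E$ as in $(1.4)$. The first is where integrality enters in \cite[2.5]{H}. The point is that it can be dispensed with as soon as the height is nonzero.

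\hd{Proposition 2.3.} {\em Let $(u,v)$ and $(u,v')$ be independent sequences of length $r$ differing only in the last term. Let $I,I'$ be their ideals, and $h=\deg v'-\deg v$.}

a) {\em If $h\ne0$, then either $I=I'=R$, or $I'$ is obtained from $I$ by an elementary biliaison of height $h$.}

b) {\em If $h=0$ and $X$ is integral, then either $I=I'$, or they are related by an elementary biliaison of height zero.}

\pf The form $f=u\wedge v\wedge v'$ lies in $I\cap I'$. Computing $E/(u,v,v')$ in two ways by $(1.5)$ gives $I'/(f)\cong(I/(f))(-h)$. So we are done if $f$ is regular.

Otherwise $f$ vanishes on a reduced component $X_1$. On an open set $\Omega\subseteq X_1$ as in $(*)$, the elements $v$ and $v'$ then generate the same line subbundle of $\tilde E/(u)$. So $\cO(h)$ is trivial on $\Omega$. Hence $h=0$, and $v'$ is a nonzero constant multiple of $v$ modulo $u$ on $\Omega$. If $X$ is integral, this gives $I=I'$.

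\hd{Proposition 2.4.} {\em Let $s,t$ be independent sequences of length $r$, with degrees $a_1\le\dots\le a_r$ and $b_1\le\dots\le b_r$. Suppose that $a_i=b_i$ for $i<q$ and that $a_q<b_q$. Then there is an independent sequence $t^*$ whose degrees are those of $t$, with $b_q$ replaced by $a_q$, such that either $I(t)=I(t^*)=R$, or $I(t^*)$ is obtained from $I(t)$ by a strictly descending elementary biliaison.}

\pf By $(1.6)$, choose $v\in E_{a_q}$ with $(t_1,\dots,t_{q-1},v)$ independent. We claim that the form $t\wedge v$ is regular. If it vanished on a component $X_1$, we could write $v=\sum p_it_i$ on some $\Omega\subseteq X_1$ as in $(*)$, with $p_i\in H^0(\Omega,\cO(a_q-b_i))$. Then $p_i=0$ for $i\ge q$, contrary to the choice of $v$.

So $t\wedge v$ vanishes at only finitely many points $y$ of codimension one. For $i>q$, put $t_i'=t_i+f_it_q$ with $f_i\in R_{b_i-b_q}$ general, and let
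\[
u=(t_1,\dots,t_{q-1},t'_{q+1},\dots,t'_r).
\]
Then $(u,t_q)$ is independent with ideal $I(t)$. The values of $t^*=(u,v)$ are independent wherever $t\wedge v\neq0$.

At one of the points $y$, write $v(y)=\sum p_it_i(y)$. Here $(p_q,\dots,p_r)\ne0$. Modulo $u(y)$ we have
\[
v(y)\equiv\Big(p_q-\sum_{i>q}p_if_i(y)\Big)t_q(y),
\]
and the coefficient is nonzero for general $f_i$. Thus $t^*$ is independent, and $(2.3)$a applies.

\bigskip\noindent{\em Proof of $(2.2)$.} The map $I\to I/(f)$ is a psi, so biliaison implies psi up to twist. Conversely, suppose $I$ and $J(n)$ are psi-equivalent. By $(1.3)$ and $(1.5)$, we have $I=I(t)$ and $J=I(s)$ for independent sequences $t,s$ in one module $E$.

a) Take an integer $m$ larger than the degrees of all $s_i,t_i$, such that $E_m$ generates $\tilde E(m)$. By $(1.6)$(i) we can choose $u_1,\dots,u_r\in E_m$ successively so that all the sequences
\begin{equation}
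(u_1,\dots,u_i,s_{i+1},\dots,s_r),\qquad(u_1,\dots,u_i,t_{i+1},\dots,t_r)
\end{equation}
are independent. By $(2.3)$a, both $I$ and $J$ are equivalent to $I(u)$.

b) Arrange the degrees of each independent sequence of length $r$ in nondecreasing order, and let $\bf c$ be the lexicographically least list that occurs. It exists because $E_m=0$ for $m\ll0$. By $(1.5)$, all sequences with degrees $\bf c$ give ideals with one Hilbert function, hence with one degree $\Delta$.

Any other sequence is changed by $(2.4)$ into one of smaller total degree, without raising the degree of its ideal. This process must stop at degrees $\bf c$. Hence every $I(u)$ has degree $\ge\Delta$. Now suppose $\deg I>\deg J$. Then $I\ne R$ and $t$ does not have degrees $\bf c$, so $(2.4)$ gives a strictly descending biliaison of $I$.

c) If $I$ and $J$ are minimal, the process just described cannot change them. So we may assume that $s$ and $t$ both have degrees $\bf c$. The independent sequences $u$ of these degrees form an open subset of an affine space. The family $R/I(u)$ has constant Hilbert function, so it is flat, and it stays in the class by a).

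For general $u$ of degrees $\bf c$, all the sequences (1) are independent. Indeed each of these conditions is open, and is satisfied by $u=s$ or by $u=t$. If $X$ is integral, $(2.3)$b now joins $I$ and $J$ to $I(u)$ by biliaisons of height zero.

\hd{Definition 2.5.} Call $x\in X$ {\em bad} if $\depth\cO_x=2<\dim\cO_x$. Embed $X$ in ${\mathbb P}^M$ and put $\cD_i=\sExt^{M-i}_{{\mathbb P}^M}(\cO_X,\omega_{{\mathbb P}^M})$. By local duality, condition $S_2$ gives $\dim\operatorname{Supp}\cD_i\le i-2$ for $i<N$, and each bad point is a generic point of one of these supports. So there are finitely many bad points. Let $U$ be the complement of their closures. Then $U$ satisfies $S_3$, and $X-U$ has codimension $\ge3$.

From now on a {\em subscheme} is a closed subscheme of $X$ of pure codimension two without embedded components, possibly empty. Let $Y$ be a hypersurface containing subschemes $V$ and $V'$. We say $V'$ is obtained from $V$ by an {\em elementary biliaison of height $h$} on $Y$ if there is a rational section $\varphi$ of $\cO_Y(h)$, invertible at the generic points of $Y$, such that
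\[
\varphi\,\cI_{V,Y}=\cI_{V',Y}(h)
\]
at all points of codimension two in $X$. Both ideal sheaves satisfy $S_2$ on $Y\cap U$, so the equality then holds over $U$. The degree changes as in $(2.1)$. If $X$ satisfies $S_3$, then $U=X$ and this is the definition of \cite[2.1]{H}.

\hd{Theorem 2.6.} {\em Assume $(1.1)$.}
\begin{itemize}
\item[a)] {\em Subschemes $V,V'$ are equivalent for biliaison if and only if $\cI_V$ and $\cI_{V'}(n)$ are psi-equivalent on $U$ for some $n$.}
\item[b)] {\em If $X$ satisfies $S_3$ and $H^1_*(\cO_X)=0$, then statements {\em b)} and {\em c)} of $(2.2)$ hold for subschemes. In particular {\em (D)} holds, whether or not $X$ is integral.}
\end{itemize}

\pf a) One implication holds because $\cI_V\to\cI_{V,Y}$ is a psi. For the other we argue as in \cite[3.4]{CH}, working on $U$. By $(1.3)$ we have $\cI_V(a)=\cE/\cL$ and $\cI_{V'}(b)=\cE/\cM$, with $\cL,\cM$ layered of the same rank $r$. If $r=0$, then $V=V'$. Otherwise choose layered subsheaves $\cL'\subset\cL$ and $\cM'\subset\cM$ with quotients of the form $\cO(i)$.

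Let $v$ be a general member of a finite-dimensional space of sections generating $\cE(m)$, with $m\gg0$. Its image in the rank two sheaf $\cF=\cE/\cL'$ vanishes only in codimension $\ge2$. The module $H^0_*(U,\cF)$ is of the type $(1.4)$ with $r=1$. So by $(1.5)$, $\cF/\cO(-m)$ is a twisted ideal sheaf. It has depth $\ge2$ in codimension $\ge3$, because $\cF$ does and $U$ satisfies $S_3$. Hence it defines a subscheme $V_1$, which is equivalent to $V$ by $(2.3)$a.

In the same way $\cE/\cM'$ and $v$ give a subscheme $V_1'$ equivalent to $V'$. The twisted ideal sheaves of $V_1$ and $V_1'$ are the quotients of $\cE/\cO(-m)$ by $\cL'$ and $\cM'$. We conclude by induction on $r$.

b) An ideal $I$ is the saturated ideal of a subscheme if and only if $H^1_P(I_P)=0$ for every homogeneous prime $P$ of height $\ge3$. Since $R$ satisfies $S_3$, this condition is invariant under psi. So these ideals form a union of classes in $(2.2)$. Moreover $H^0_*(\cI_{V,Y})=I_V/(f)$, where $f$ is the equation of $Y$. Thus the two notions of elementary biliaison agree, and $(2.2)$ applies.

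\section{Necessity of the hypotheses}

\hd{Theorem 3.1.} {\em Assume $(1.1)$.}
\begin{itemize}
\item[a)] {\em Suppose that $N\ge3$, or that $X$ is integral. Then {\em (D)} holds if and only if $X$ satisfies $S_3$ and $H^1_*(\cO_X)=0$.}
\item[b)] {\em Suppose that $N\ge3$. Then {\em (D)} and {\em (L)} both hold if and only if $X$ is integral, satisfies $S_3$, and has $H^1_*(\cO_X)=0$.}
\end{itemize}

The proof rests on three constructions, $(3.5)$, $(3.6)$ and $(3.7)$. The first two add a divisor on a hypersurface to an auxiliary subscheme, as explained in $(3.3)$.

\hd{Lemma 3.2.} a) {\em The $R$-module $H^1_*(U,\cO)$ is finitely generated. In particular it vanishes in degrees $\ll0$.}

b) {\em Let $N\ge3$, and let $\cA,\cB$ be locally free on $X$. There is a $t_0$ such that for all $t,t'\ge t_0$ the following hold. The groups $H^0(X,\cA(-t))$ and $H^1(X,\cA(-t))$ vanish. Any map $\cA(-t)\to\cB(-t')$ which is injective on the fibers at the bad points is injective on $H^2$.}

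\pf a) The module is $H^2_\fa(R)$, where $\fa$ defines the complement of the punctured cone over $U$ and has height $\ge3$. Grothendieck's finiteness theorem \cite[9.5.2]{BS} says that, for $R$ a quotient of a regular ring, it is finitely generated if $\depth R_P+\operatorname{ht}((\fa+P)/P)\ge3$ for all primes $P\not\supseteq\fa$. This holds because $R$ is equidimensional and satisfies $S_2$.

b) For $t\gg0$, the group $H^i(\cA(-t))$ is functorially dual to $H^0(\cA^\vee\otimes\cD_i(t))$. Now $\cD_0=\cD_1=0$, and $\cD_2$ is supported at finitely many closed bad points.

\bigskip
For a hypersurface $D$ with equation $\ell$ of degree $j$, we put $S=R/(\ell)$ and $S'=H^0_*(D\cap U,\cO_D)$. Then $S\subseteq S'$, and $S'/S$ is the kernel of $\ell$ on $H^1_*(U,\cO)(-j)$. In particular $S'$ is finite over $S$.

\hd{Proposition 3.3.} {\em Let $\fp$ be a homogeneous prime containing $\ell$. Suppose that all forms of degree $<j$ in $\fp$ lie in one minimal prime $\fq$ of $R$. Choose $c_0$ with $S'_i=0$ for $i<-c_0$.

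Let $V$ be a subscheme with no component in $D$ and with some component in $V(\fq)$. Let $f,g\in I_V$ be forms which are regular on $R$ and on $S$. Let $\sigma\in S'$ be such that $\tau=f+g\sigma$ is homogeneous and regular in $S'$. Let $T$ be the closure of the divisor of $\tau$ on $D\cap U$, and put $W=V\cup T$.}

a) {\em $W$ is equivalent to $V$, and $\deg W>\deg V$.}

b) {\em Suppose that $W$ admits a strictly descending biliaison on a hypersurface $F=0$ of degree $n$, and that $\Ext^1_U(\cI_V,\cO(-t))=0$ for all $t>n-j$. Then $F|_D=q\tau$ with $q\in S'$, $q\notin\fp S'$, and $\deg q<j+c_0$.}

\pf a) Define $W'$ like $W$, with $f$ in place of $\tau$. On the hypersurface $f=0$, multiplication by $\ell$ is a biliaison of height $j$ from $V$ to $W'$.

On the hypersurface $g\ell=0$, let $\varphi$ be $1$ at the generic points of $g=0$ and $\tau/f$ at those of $D$. Let $x$ be a point of codimension two in $X$ on this hypersurface. If $x\notin D$, then $W=W'$ and $\varphi=1$ near $x$. If $x\in D$, then $x\notin V$, and the ideals of $W'$ and $W$ at $x$ are $(\ell,f)$ and $(\ell,f+g\tilde\sigma)$, where $\tilde\sigma$ is a local lifting of $\sigma$. We have $\varphi\ell=\ell$ and $\varphi f=f+g\tilde\sigma$. So $\varphi$ is a biliaison of height zero from $W'$ to $W$.

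b) Let $Y$ be the hypersurface, and let $\varphi:\cI_W\to\cO_Y(h)$, with $h<0$, define the biliaison over $U$. Since $\ell\cI_V\subseteq\cI_W$, we get a map $\ell\varphi:\cI_V\to\cO_Y(h+j)$. The obstruction to lifting it to $\cO(h+j)$ lies in $\Ext^1_U(\cI_V,\cO(h+j-n))=0$. Hence $\ell\varphi=p$ on $Y$, for a form $p$ of degree $h+j<j$.

We claim that $p\notin\fp$. Indeed $Y\cap V(\fq)$ contains a component of $V$, so it has an irreducible component not contained in $D$. This is a component of $Y$, and $\ell\varphi$ is invertible at its generic point. So $p\notin\fq$, and therefore $p\notin\fp$.

Since $F$ vanishes on $T$, we have $F|_D=q\tau$ with $q\in S'$. Near a point of $(D\cap U)-V$, lift $\tau$ to $\tilde\tau$ and lift $\varphi\tilde\tau$ to $v$. Then
\[
p\tilde\tau=\ell v+p'F
\]
for a unique local section $p'$. Adding $wF$ to $v$ changes $p'$ by $-\ell w$. Adding $w\ell$ to $\tilde\tau$ and $wp$ to $v$ does not change $p'$. So the restrictions $p'|_D$ glue. They extend across $V\cap D$, which has codimension $\ge2$ in $D$, to an element $p'\in S'$.

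Now $p\tau=p'q\tau$, so $p=p'q$ in $S'$. As $S'$ is finite over $S$, we have $\fp S'\cap S=\fp S$. Therefore $q\notin\fp S'$ and $p'\ne0$, and $\deg q=h+j-\deg p'<j+c_0$.

\hd{Proposition 3.4.} {\em Let $N\ge3$. Fix a locally free sheaf $\cG$ of rank two on $X$, a hypersurface $D$, and an integer $c$. For $d\gg0$, take a general map $u:\cG\to\cO(3d)$ and general forms $y,z\in R_{2d}$. Let $Z$ and $Z'$ be the zero schemes of $u$ and $(y,z)$. Put $\cI_V=\cI_Z\cI_{Z'}^2$, and
\[
\pi=(y^2u,\ yzu,\ z^2u):\cG^{\oplus3}\to\cI_V(7d).
\]
Then the following hold.}
\begin{itemize}
\item[1)] {\em $V$ is a subscheme with components in every component of $X$, and none in $D$.}
\item[2)] {\em $\pi:H^0(\cG(i))^{\oplus3}\to(I_V)_{7d+i}$ is surjective for $i\le c$.}
\item[3)] {\em $\pi:H^0(D\cap U,\cG(i)|_D)^{\oplus3}\to S'_{7d+i}$ is injective for $i\le c$.}
\item[4)] {\em $\Ext^1_U(\cI_V,\cO(-t))=0$ for $t\ge7d-c$.}
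\end{itemize}

\pf A general section of a globally generated bundle on $X$ is regular, and its zero scheme satisfies $S_2$. Indeed the universal section is regular, its zero scheme is a vector bundle over $X$, and both properties pass to general fibers over the space of sections. So we may assume that $Z$, $Z'$ and $Z\cap Z'$ are cut out by regular sections, and that $Z$ and $Z'$ satisfy $S_2$. We may also assume that $Z$ and $Z'$ meet $D$ and $X-U$ properly, and that $u$ and $y$ do not vanish at any bad point. Then $\cO_Z$ and $\cO/\cI_{Z'}^2$ are Tor-independent, and $\cI_V=\cI_Z\cap\cI_{Z'}^2$. This gives 1).

2) The tensor product of the resolutions of $\cI_Z$ and $\cI_{Z'}^2$ is
\[
0\to(\det\cG)(-5d)^{2}\to(\det\cG)(-3d)^{3}\oplus\cG(-2d)^{2}\to\cG^{3}\stackrel{\pi}{\to}\cI_V(7d)\to0 .
\]
Twist by $i\le c$ and apply $(3.2)$b. The second term has no $H^1$. The first map is injective on $H^2$, because its first component is the syzygy matrix of $(y^2,yz,z^2)$. Hence $\ker\pi$ has no $H^1$ in these degrees.

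3) The spaces in question are finite-dimensional and vanish for $i\ll0$. So the condition is open in $(u,y,z)$, and one example suffices. Fix a general $u_0:\cG\to\cO(d_0)$ with $d_0$ large. Its kernel on $D$ is $(\det\cG)(-d_0)|_D$, so $u_0$ embeds $H^0(D\cap U,\cG(i)|_D)$ in $S'_{d_0+i}$ for $i\le c$. Fix $K>0$ with $S'_i=0$ for $i\le d_0+c-K$. Take general linear forms $w,x$, which are a regular sequence on $S'$, and put
\[
u=x^{3d-d_0}u_0,\qquad y=x^{2d},\qquad z=w^Kx^{2d-K}.
\]
An element of the kernel gives a relation $x^{2K}r_0+x^Kw^Kr_1+w^{2K}r_2=0$ with $r_\nu\in S'_{d_0+i}$. Then $w^K$ divides $r_0$, so $r_0=0$ by degree. In the same way $r_1=0$, and so $r_2=0$.

4) By $(3.2)$a and the local-to-global sequence for Ext, it suffices to show that $\sExt^2(\cO_V,\cO)(-t)$ has no sections on $U$. Since $Z\cap Z'$ is empty or has grade four,
\[
\sExt^2(\cO_V,\cO)=\sExt^2(\cO_Z,\cO)\oplus\sExt^2(\cO/\cI_{Z'}^2,\cO).
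\]
This sheaf has a filtration with quotients $\cO_Z\otimes(\det\cG)^{-1}(6d)$, $\cO_{Z'}(4d)$ and $\cO_{Z'}(6d)^2$. Sections of their twists extend from $U$ to $X$, by $S_2$. We have $6d-t\le c-d\ll0$. So the Koszul resolutions of $\cO_Z$ and $\cO_{Z'}$, together with $(3.2)$b, show that there are no such sections.

\hd{Proposition 3.5.} {\em If $N\ge3$ and $R$ does not satisfy $S_3$, then {\em (D)} fails.}

\pf Choose a homogeneous prime $\fp$ with $\depth R_\fp=2<\operatorname{ht}\fp$. Let $\ell\in\fp$ be a regular form of least degree $j$. The space $\fp_{j-1}$ consists of zerodivisors, so it lies in one minimal prime $\fq$. Multiplying by a linear form outside $\fq$, we see that $\fp_i\subseteq\fq$ for all $i<j$.

With $\fa$ as in $(3.2)$, we have $\fp\supseteq\fa$ and $\Hom(R/\fp,H^2_\fa(R))=\Ext^2(R/\fp,R)$. The latter is nonzero at $\fp$. So $\fp$ is the annihilator of a homogeneous element of $H^1_*(U,\cO)$. This element is killed by $\ell$, so it comes from some $\sigma\in S'_\delta$, and
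\begin{equation}
\{q\in S\mid q\sigma\in S\}=\fp S .
\end{equation}

Let $\cG=\cO\oplus\cO(-\delta)$. Choose $c_1\ge0$ with $H^0(\cG(i))=0$ for $i<-c_1$, and choose $c_0$ as in $(3.3)$. Apply $(3.4)$ with $c\ge\max(j+c_1,\ \delta+j+c_0)$, and write $u=(A,B)$. Put $f=y^2B$ and $g=y^2A$. By generality, the hypotheses of $(3.3)$ hold for
\[
\tau=f+g\sigma=\pi(\hat\sigma),\qquad\hat\sigma=((\sigma,1),0,0),
\]
which has degree $7d+\delta$. The resulting subscheme $W$ is not minimal.

Suppose $W$ admits a strictly descending biliaison on a hypersurface $F=0$ of degree $n$. By 2) of $(3.4)$ we have $n\ge7d-c_1$. By 4) we may therefore apply $(3.3)$b. So $F|_D=q\tau$ with $q\notin\fp S'$, and $n\le7d+c$. By 2) again, $F=\pi(\hat F)$ for a section $\hat F$ defined on $X$. By 3), $\hat F|_D=q\hat\sigma$. Thus both $q$ and $q\sigma$ lie in $S$, and (2) gives $q\in\fp S$. This is a contradiction.

\hd{Proposition 3.6.} {\em If $X$ is an integral surface with $H^1_*(\cO_X)\ne0$, then {\em (D)} fails.}

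\pf Here $X$ is Cohen--Macaulay and $U=X$. Let $e=\deg X$, and let $p_a$ be the arithmetic genus of a hyperplane section.

\hd{Step 1.} Take a general pencil of hyperplane sections of $X\subseteq{\mathbb P}^M$. Its members are connected, and they are all reduced. Indeed, a nonreduced section comes from a hyperplane which either contains a curve of the singular locus or is tangent to $X$ along a curve. Both kinds form sets of codimension $\ge2$, the second because the conormal variety has dimension at most $M-1$.

Let $\delta$ be least such that $\ell:H^1(\cO(\delta-1))\to H^1(\cO(\delta))$ fails to be injective for some member $\ell$ of the pencil. For this $\ell$ there is a $\sigma\in S'_\delta$ not in $S$. Since $D$ is reduced and connected, $S'_0=k$ and $S'_i=0$ for $i<0$. So $\delta\ge1$.

Every member of the pencil gives an injection $H^1(\cO(\delta-2))\to H^1(\cO(\delta-1))$, and the target is nonzero. The two dimensions cannot be equal, since the determinant would vanish for some member. Hence $H^1(\cO_{D_0}(\delta-1))\ne0$ for a general member $D_0$, which is integral. So $\cO_{D_0}(\delta-1)$ embeds in $\omega_{D_0}$, and
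\begin{equation}
(\delta-1)e\le2p_a-2 .
\end{equation}

\hd{Step 2.} Let $C$ be a general hypersurface of degree $a\gg0$, with equation $g$. It is an integral curve, and its arithmetic genus $\gamma$ satisfies $2\gamma-2=a^2e+a(2p_a-2-e)$. Put
\[
m=a+\delta,\qquad\nu=h^0(\omega_C(1))=\gamma-1+ae .
\]
By (3), $\chi(\cO_C(m-1))\le\nu$. If $\cO_C(m-1)$ is special, it has at most $\gamma$ independent sections. So $h^0(\cO_C(m-1))\le\nu$ in any case.

Let $V$ consist of $\nu$ general points of $C$. Then:
\begin{itemize}
\item[(i)] $H^0(\cO_C(i)(-V))=0$ for $i\le m-1$.
\item[(ii)] $H^0(\cO_C(V)(h))=0$ for $h<0$.
\item[(iii)] $\Ext^1(\cI_V,\cO(-t))=0$ for $t\ge a+2$.
\end{itemize}
Statement (i) follows from the bound just proved. For (ii), the sheaf $\omega_C(1)(-V)$ has $h^0=\chi=0$, hence $h^1=0$, and we apply duality. For (iii), the image of $H^0(\omega_X(a+2))$ in $H^0(\omega_C(2))$ has dimension at least $\nu+ae-h^1(\omega_X(2))\ge\nu$. So $V$ imposes independent conditions on $H^0(\omega_X(t))$. Dually, $\Ext^2(\cO_V,\cO(-t))\to H^2(\cO(-t))$ is injective. As $H^1(\cO(-t))=0$, this gives (iii).

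\hd{Step 3.} Apply $(3.3)$ with $\fp=R_{>0}$, $\fq=0$, $j=1$, $c_0=0$, and $f=gw$ for a general $w\in R_\delta$. Thus $\tau=g(w+\sigma)$, and $W$ is not minimal.

We claim that any $F\in I_W$ of degree $n\le m$ is divisible by $g\ell$. We have $F|_D=q\tau$ with $q\in k$, so $F/\ell$ is a section of $\cO_C(n-1)(-V)$. By (i), $F=gF'$. Then $F'|_D=q(w+\sigma)$. Since $\sigma\notin S$, this forces $q=0$, which proves the claim.

Suppose $W$ admits a biliaison $\varphi$ of height $h<0$ on a hypersurface $Y$, with equation $F$ of degree $n$. By the claim, $n\ge a+1$. If $n\ge a+2$, then (iii) and $(3.3)$b give $n\le m$ and $F|_D\ne0$, contrary to the claim. If $n=a+1$, we may take $F=g\ell$. The nonzero map $\ell\varphi:\cI_V\to\cO_Y(h+1)$ is then killed by $g$. So its image lies in $\ell\,\cO_Y(h)\cong\cO_C(h)$, contrary to (ii).

\hd{Proposition 3.7.} {\em If $N\ge3$ and $R$ satisfies $S_3$ but is not a domain, then {\em (L)} fails.}

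\pf Choose a minimal prime $\fq$ and a nonzero form $x_0\in\fq$. Let $\lambda$ be a general linear form, and let $x=x_0\lambda^K$ have degree $d\gg0$. For general $z,w\in R_d$, the sequence $z,w,\lambda$ is regular, and $x_0\notin(z,w)$ by degree. So $x\notin(z,w)$. The complete intersections $Z$ and $Z'$ defined by $(z,w)$ and $(z+x,w)$ are therefore distinct.

By $(3.2)$b there is a $t_0>0$ with $H^i(\cO(-t))=0$ for $i\le2$ and $t\ge t_0$. Then $H^0(\cO_\Gamma(-t))=0$ for $t\ge t_0$ and every codimension two complete intersection $\Gamma$. Put $t_1=t_0+2d$.

Let $L_i$ be the reduced intersection of $V(\fq)$ with a general codimension two linear section $\Gamma_i$ of $X$. Let $V_0$ be the union of so many $L_i$ that every form of degree $<t_1$ vanishing on $V_0$ lies in $\fq$. Now choose $z,w$ general also with respect to $V_0$, and put $V=V_0\cup Z$ and $V'=V_0\cup Z'$. These are distinct subschemes of the same degree.

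We show that they are equivalent. Since $z,w$ is locally a regular sequence on $\cO_{V_0}$, the sheaf $\cI_V$ is the cokernel of $(w,-z):\cI_{V_0}(-2d)\to\cI_{V_0}(-d)^2$. So it is the quotient by $\cO(-2d)$ of the cokernel of
\[
(w,-z,1):\cI_{V_0}(-2d)\to\cI_{V_0}(-d)^2\oplus\cO(-2d).
\]
Because $x\in I_{V_0}$, the rule $(\alpha,\beta,\gamma)\mapsto(\alpha,\beta-x\gamma,\gamma)$ is an automorphism of the target. It replaces $z$ by $z+x$. Hence $\cI_V$ and $\cI_{V'}$ are psi-equivalent, and $(2.6)$a applies.

The pairwise intersections of the $L_i$ and $Z$ are empty or have grade $\ge4$. Therefore
\[
\sExt^2(\cO_V,\cO)=\cO_Z(2d)\oplus\bigoplus\sExt^2(\cO_{L_i},\cO)\subseteq\cO_Z(2d)\oplus\bigoplus\cO_{\Gamma_i}(2).
\]
It follows that $\Ext^1(\cI_V,\cO(-t))=0$ for $t\ge t_1$. Any hypersurface $Y\supseteq V$ has degree $\ge t_1$. So a biliaison $\varphi:\cI_V\to\cO_Y(h)$ with $h\le0$ lifts to a form of degree $h$. This form is regular, since each component of $X$ contains a component of $Y$. Hence it is a unit, $h=0$, and the biliaison does not move $V$.

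By $(2.6)$b, $V$ is minimal, and therefore so is $V'$. But no chain of biliaisons of height zero leads from $V$ to $V'$.

\bigskip\noindent{\em Proof of $(3.1)$.} The conditions are sufficient by $(2.6)$b. They are necessary in a) by $(3.5)$ and $(3.6)$, and in b) by a) and $(3.7)$.

\bigskip
The subschemes $W$ of $(3.3)$ can be moved by a biliaison of height zero to a subscheme that does descend. One might hope that this weaker form of (D) always holds. It does not.

\hd{Proposition 3.8.} {\em Let $X$ be a nonsingular variety of dimension $\ge3$ in characteristic zero, with $H^1_*(\cO_X)\ne0$. Then there is a non-minimal subscheme $W$ whose degree cannot be lowered by any sequence of elementary biliaisons of heights $\le0$.}

\pf By Kodaira vanishing, $H^1(\cO(i))=0$ for $i<0$. For a sheaf $\cF$, let $\Theta(\cF)\subseteq H^1(\cF)$ be the span of the products $H^0(\cF(-i))\cdot H^1(\cO(i))$. We call a twisted section {\em good} if it vanishes only in codimension $\ge2$.

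\hd{Step 1.} Take $0\ne\eta\in H^1(\cO(b))$ with $b$ least, and let $0\to\cO(b)\to\cG\to\cO\to0$ be the corresponding extension. Since $\eta\cup\eta=0$ by anticommutativity, $\eta$ lifts to some $\theta_0\in H^1(\cG(b))$. Every section of $\cG(i)$ with $i\le0$ maps to zero in $\cO(i)$. So $\Theta(\cG(b))$ maps to zero in $H^1(\cO(b))$, and $\theta_0\notin\Theta(\cG(b))$.

Choose a hypersurface $D$, of degree $j_0$, whose equation kills $H^1_*(\cG)$. Apply $(3.4)$ with $c=b+j_0$, and put $s=7d+b$ and $\cM=\cI_V(s)$. By 2) and 4),
\[
H^0(\cM(i))=0\ \text{ for }i<-2b,\qquad\Ext^1(\cM,\cO(-e))=0\ \text{ for }e\ge-2b .
\]
No twist of $\cM$ has a good section, since $V$ is nonempty.

The map $\pi:H^1(\cG(b))^{\oplus3}\to H^1(\cM)$ is injective. Indeed any class is the coboundary of a section $\hat\sigma$ of $\cG(b+j_0)^{\oplus3}$ on $D$. If the class is in the kernel, then $\pi\hat\sigma$ lifts to $I_V$, and so $\hat\sigma$ lifts to $X$ by 2) and 3). Also $\Theta(\cM)=\pi\Theta(\cG(b)^{\oplus3})$ by 2). Thus the coset $\Xi=\pi(\theta_0,0,0)+\Theta(\cM)$ lies in the image of $\pi$ and does not contain $0$.

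\hd{Step 2.} For $\theta\in\Xi$, let $0\to\cM\to\cE_\theta\to\cO\to0$ be the extension of class $\theta$. Let $j$ be least such that some $\cE_\theta(j)$ has a good section. A section of $\cE_\theta(i)$ with $i\le0$ lies in $\cM(i)$, because $\theta\ne0$. So $j\ge1$. Let $\cW$ be the nonempty set of subschemes $W$ with $\cI_W(s+j)\cong\cE_\theta/\cO(-j)$ for some $\theta\in\Xi$.

Each $\cE_\theta$ is the pushout along $\pi$ of a layered extension $\tilde\cG$ of $\cO$ by $\cG(b)^{\oplus3}$. Hence $\cE_\theta=(\cM\oplus\tilde\cG)/\cG(b)^{\oplus3}$ is psi-equivalent to $\cM$. By $(2.6)$a, every $W\in\cW$ is equivalent to $V$. Its degree is $\deg V+j(s+j)\deg X$, so it is not minimal.

\hd{Step 3.} Let $W'$ be obtained from $W\in\cW$ by a biliaison of height $h\le0$ on a hypersurface of degree $s+j+i$. It remains to show that $W'\in\cW$. Put $e=i-h\ge i$. The fibered product of the two twisted ideal sheaves over their common quotient is an extension
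\[
0\to\cO(-e)\to\cF\to\cI_W(s+j)\to0 ,
\]
with a good section $v\in H^0(\cF(i))$ whose cokernel is $\cI_{W'}(s+j+h)$. If $i<j$, the equation of the hypersurface lifts to $\cE_\theta(i)$. It follows that $e\ge i\ge-2b$ in all cases.

Suppose $e\ge j$. Then $\Ext^1(\cE_\theta,\cO(-e))=0$, so the class of $\cF$ comes from $\Hom(\cO(-j),\cO(-e))$. Either the extension splits, or $e=j$ and $\cF\cong\cE_\theta$. In the first case the good section $v$ must have a nonzero component in $\cO(i-e)$, so $i=e$ and $W'=W$. In the second case $i=j$ by the choice of $j$, so $W'\in\cW$.

Suppose $e<j$. Let $\cE'$ be the pullback of $\cF$ to $\cE_\theta$, so that $\cF=\cE'/\cO(-j)$. Since $H^1(\cO(i-j))=0$, the section $v$ lifts to a good section $v'$ of $\cE'(i)$. Since $\Ext^1(\cM,\cO(-e))=0$, the sheaf $\cE'$ is an extension of $\cO$ by $\cM\oplus\cO(-e)$, with class $(\theta,\eta')$ for some $\eta'\in H^1(\cO(-e))$.

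If $e>0$, then $\eta'=0$ and $\cE'=\cE_\theta\oplus\cO(-e)$. By the choice of $j$, the second component of $v'$ is nonzero. So $i=e$ and $\cE'/(v')\cong\cE_\theta$.

If $e\le0$, then $i\le0$, and $v'$ is a section $(g,\lambda)$ of $\cM(i)\oplus\cO(i-e)$ because $\theta\ne0$. As $v'$ is good, $\lambda\ne0$. So $i=e$, and we may take $\lambda=1$. Then $\cE'/(v')\cong\cE_{\theta-g\eta'}$, and $\theta-g\eta'\in\Xi$.

In both cases $h=0$ and $\cI_{W'}(s+j)$ is the quotient of $\cE'/(v')$ by $\cO(-j)$. So $W'\in\cW$.

\hd{Remark 3.9.} There is no conflict between $(3.1)$ and $(2.2)$. When $R$ does not satisfy $S_3$, discarding the components of height $\ge3$ merges different biliaison classes of ideals, and an ideal that is minimal in its own class need not define a minimal subscheme.

The case left undecided is that of a reducible or nonreduced surface. There $(2.6)$ applies, but we do not know whether (D) always forces $H^1_*(\cO_X)=0$, or whether (L) always fails.

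\begin{thebibliography}{99}

\bibitem{BBM} Ballico, E., Bolondi, G., and Migliore, J. C., The Lazarsfeld--Rao problem for liaison classes of two-codimensional subschemes of ${\mathbb P}^n$, {\em Amer. J. Math.} {\bf 113} (1991) 117--128.

\bibitem{BM} Bolondi, G., and Migliore, J. C., The Lazarsfeld--Rao property on an arithmetically Gorenstein variety, {\em Manuscripta Math.} {\bf 78} (1993) 347--368.

\bibitem{BS} Brodmann, M. P., and Sharp, R. Y., {\em Local Cohomology}, Cambridge University Press (1998).

\bibitem{CH} Casanellas, M., and Hartshorne, R., Gorenstein biliaison and ACM sheaves, arXiv:math/0304447.

\bibitem{H} Hartshorne, R., On Rao's theorems and the Lazarsfeld--Rao property, {\em Ann. Fac. Sci. Toulouse Math.} (6) {\bf 12} (2003) 375--393; arXiv:math/0302078.

\bibitem{LR} Lazarsfeld, R., and Rao, P., Linkage of general curves of large degree, {\em Springer LNM} {\bf 997} (1983) 267--289.

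\bibitem{MDP} Martin-Deschamps, M., and Perrin, D., Sur la classification des courbes gauches, {\em Ast\'erisque} {\bf 184--185} (1990).

\bibitem{Na} Nagel, U., Even liaison classes generated by Gorenstein linkage, {\em J. Algebra} {\bf 209} (1998) 543--584.

\bibitem{No} Nollet, S., Even linkage classes, {\em Trans. AMS} {\bf 348} (1996) 1137--1162.

\bibitem{R} Rao, P., Liaison equivalence classes, {\em Math. Ann.} {\bf 258} (1981) 169--173.

\bibitem{S} Strano, R., Biliaison classes of curves in ${\mathbb P}^3$, arXiv:math/0203121.

\bibitem{Z} Zhang, M., Biliaison of sheaves, arXiv:2004.02280.

\end{thebibliography}
\end{document}
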